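\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sec}{\mathbb{S}ec}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On the secant bound for Segre-Veronese varieties]{On the Laface-Massarenti-Rischter bound for Segre-Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the bound of Laface, Massarenti and Rischter for secant varieties of Segre-Veronese varieties. Non defectiveness and identifiability both follow from one elementary lemma on partial derivatives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
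\tableofcontents

\section{Introduction}
Let $X\subseteq\PP^N$ be an irreducible non-degenerate complex variety of dimension $n$. The spans of the $h$-tuples of points of $X$ sweep out a set whose closure is the \textit{$h$-secant variety} $\Sec_h(X)$. A parameter count gives $\dim\Sec_h(X)\leq\min\{h(n+1)-1,N\}$, and $X$ is called \textit{$h$-defective} when the inequality is strict. Since the work of Terracini \cite{Te11}, this dimension has been computed by counting the conditions that $h$ general double points impose on the hyperplane sections of $X$.

A finer question is whether a point of $\Sec_h(X)$ determines the span it comes from. The variety $X$ is \textit{$h$-identifiable} if, among the $(h-1)$-planes spanned by $h$ points of $X$, exactly one passes through a general point of $\Sec_h(X)$. For varieties of rank one tensors this is the uniqueness problem for tensor decompositions.

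We are concerned with the Segre-Veronese variety $SV^{n_1,\dots,n_r}_{d_1,\dots,d_r}\subseteq\PP^N$, that is $\PP^{n_1}\times\dots\times\PP^{n_r}$ embedded by all forms of multidegree $(d_1,\dots,d_r)$, where $n_i,d_i\geq 1$. Choose an index $j$ for which $n_j/d_j$ is largest, and set
$$n=\sum_{i=1}^r n_i,\qquad N+1=\prod_{i=1}^r\binom{n_i+d_i}{d_i},\qquad m=\frac{n_j}{n_j+d_j}(N+1).$$

The secant dimensions of these varieties are known for one factor \cite{AH95}, for products of lines \cite{LP13}, and when all the degrees are at least three \cite{GO22}, \cite{ABGO24}. For arbitrary $n_i$ and $d_i$, A. Laface, A. Massarenti and R. Rischter \cite[Theorem 1.1]{LMR22} proved non $h$-defectiveness in the range (\ref{bound}) below, and $(h-1)$-identifiability in the same range provided that the right hand side of (\ref{bound}) exceeds $2n$. They extract disjoint simplexes from a lattice polytope, using either barycentric polytopes and a Laplace expansion, or regular subdivisions and the tropical criterion of \cite{Dr08}. For identifiability they invoke a theorem of A. Casarotti and M. Mella \cite{CM23}. The extra hypothesis was later removed by Massarenti and Mella \cite[Theorems 1.5 and 1.7]{MM24}. Both \cite{CM23} and \cite{MM24} rest on the structure theory of contact loci in \cite{CC10}.

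A different approach is due to A. Taveira Blomenhofer and Casarotti \cite{TBC23}. From a stationarity lemma for irreducible representations they get non $h$-defectiveness for $h\leq\frac{N+1}{n+1}-(n+1)$, and they deduce identifiability from \cite{MM24}. Their bound is larger than (\ref{bound}) when $m>(n+1)^2$, but it does not imply (\ref{bound}): for the Segre embedding of $(\PP^2)^4$ it reads $h\leq 0$, against $h\leq 3$.

Our Theorems \ref{nondef} and \ref{ident} together give the following statement.

\begin{thm}\label{main}
If $h$ is a positive integer such that
\begin{equation}\label{bound}
h\leq\frac{N+1-m}{n+1}=\frac{d_j}{n_j+d_j}\,\frac{1}{1+\sum_{i=1}^r n_i}\prod_{i=1}^r\binom{n_i+d_i}{d_i}
\end{equation}
then $SV^{n_1,\dots,n_r}_{d_1,\dots,d_r}$ is not $h$-defective, and it is $h$-identifiable.
\end{thm}

This contains \cite[Theorem 1.1]{LMR22}, and it reaches $h$-identifiability with no extra hypothesis. Our main purpose, however, is the proof. A linear system on which a general double point fails to impose independent conditions satisfies a first order differential equation. The equation eliminates the derivatives in one variable, and so the system has dimension at most $m$. If instead the Hessians at a general double point have a common kernel, the same elimination bounds the dimension by $m+1$. We can therefore add double points one at a time, keeping track of nothing but a dimension. No polytopes, degenerations or group actions are needed, nor any theorem passing from non defectiveness to identifiability.

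The framework around this observation is well known. Adding one point at a time is the tangential projection method of L. Chiantini and C. Ciliberto \cite[Proposition 3.5]{CC02}. The passage from Hessians to identifiability is due to Chiantini, G. Ottaviani and N. Vannieuwenhoven \cite[Proposition 2.4]{CO12}, \cite[Section 2]{COV14}, and we include its short proof.

\subsection*{Organization of the paper} Section \ref{sec:diff} contains the lemma on double points. In Section \ref{sec:bound} we deduce Theorem \ref{main}, first the dimension statement and then identifiability.

\section{A differential reading of Terracini's lemma}\label{sec:diff}
Split the variables $x_1,\dots,x_n$ into $r$ groups of sizes $n_1,\dots,n_r$. Let $V$ be the $(N+1)$-dimensional space of polynomials having degree at most $d_i$ in the $i$-th group, for every $i$. The number of monomials of $V$ not involving a given variable of the $i$-th group is
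\begin{equation}\label{count}
\binom{n_i-1+d_i}{d_i}\prod_{l\neq i}\binom{n_l+d_l}{d_l}=\frac{n_i}{n_i+d_i}(N+1)\leq m.
\end{equation}
We call a polynomial \textit{singular} at a point of $\CC^n$ if it vanishes there together with its first partial derivatives. For a subspace $W\subseteq V$, let $W(p_1,\dots,p_h)$ consist of the elements of $W$ that are singular at $p_1,\dots,p_h$, and let $\Sing W\subseteq\CC^n$ be the locus where all the elements of $W$ are singular.

Write $\nu(p)\in V^*$ for the evaluation at $p\in\CC^n$. The vectors $\lambda\nu(p)$ with $\lambda\neq 0$ form a dense open subset, isomorphic to $\CC^*\times\CC^n$, of the affine cone $\widehat X$ over $X=SV^{n_1,\dots,n_r}_{d_1,\dots,d_r}$. So the cone $S$ over $\Sec_h(X)$ is the closure of the image of
$$\sigma\colon(\CC^n)^h\times(\CC^*)^h\longrightarrow V^*,\qquad(\mathbf p,\lambda)\longmapsto\sum_{s=1}^h\lambda_s\nu(p_s).$$
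The image of the differential of $\sigma$ is spanned by the functionals $f\mapsto f(p_s)$ and $f\mapsto\partial_if(p_s)$. This gives Terracini's lemma in the form
\begin{equation}\label{terracini}
\operatorname{Im}d\sigma_{(\mathbf p,\lambda)}=V(\mathbf p)^\perp.
\end{equation}

Both halves of Theorem \ref{main} come from the next result, in which $W$ is arbitrary.

\begin{Lemma}\label{key}
Let $W\subseteq V$ be a subspace of dimension $w$, and $p\in\CC^n$ a general point.
\begin{itemize}
\item[(a)] If $w>m$ then $W(p)$ has codimension $n+1$ in $W$.
\item[(b)] If $w>m+1$ then no non zero vector lies in the kernel of all the Hessian matrices $(\partial_i\partial_kf(p))_{i,k}$ with $f\in W(p)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Set $K=\CC(x_1,\dots,x_n)$, and let $F\in K^w$ be a vector whose entries are a basis of $W$. The derivatives $\partial^\alpha F$ span $K^w$ over $K$. Indeed, their values at the origin are non zero multiples of the coefficient vectors of $F$, and these span $\CC^w$ since the entries of $F$ are independent. (This is the classical criterion of generalized Wronskians, see \cite{BD10}.) Hence
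\begin{itemize}
\item[$(*)$] a $K$-subspace of $K^w$ containing $F$ and stable under $\partial_1,\dots,\partial_n$ is all of $K^w$.
\end{itemize}
By the Leibniz rule, stability can be checked on generators. In particular
$$E=\langle\,\partial^\alpha F\ :\ \alpha_n=0\,\rangle_K$$
is stable under $\partial_1,\dots,\partial_{n-1}$. Since $\partial^\alpha F=0$ unless $x^\alpha\in V$, we get from (\ref{count}) that $\dim_KE\leq m$. This holds whichever variable is called $x_n$, so we are free to renumber the variables.

(a) If the conclusion fails then $F,\partial_1F,\dots,\partial_nF$ are dependent at a general point, and hence over $K$. As $F\neq 0$, after renumbering we may solve the relation for $\partial_nF$, so that $\partial_nF\in E$. Then $\partial_n\partial^\alpha F=\partial^\alpha\partial_nF\in E$ whenever $\alpha_n=0$. Thus $E$ is stable under $\partial_n$ as well, and $(*)$ gives $w\leq m$.

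(b) Let $v$ be in the common kernel. For each $k$ the functional $f\mapsto\sum_iv_i\partial_i\partial_kf(p)$ on $W$ vanishes on $W(p)$, so it is a combination of $f\mapsto f(p)$ and of the $f\mapsto\partial_if(p)$. Therefore, if the conclusion fails, the homogeneous linear system
\begin{equation}\label{second}
\sum_{i=1}^nv_i\,\partial_i\partial_kF=c_kF+\sum_{i=1}^nc_{ki}\,\partial_iF,\qquad k=1,\dots,n,
\end{equation}
in the unknowns $v_i,c_k,c_{ki}$ has a non zero solution at a general point, and hence over $K$. In this solution $v\neq 0$, because $F,\partial_1F,\dots,\partial_nF$ are independent by (a). After renumbering and rescaling, $v_n=1$.

The right hand sides of (\ref{second}) lie in $E'=E+K\partial_nF$. The equations with $k<n$ give $\partial_k\partial_nF\in E'$, so $E'$ is stable under $\partial_1,\dots,\partial_{n-1}$. The equation with $k=n$ then gives $\partial_n^2F\in E'$. Finally, $\partial_n\partial^\alpha F=\partial^\alpha\partial_nF\in E'$ whenever $\alpha_n=0$. Thus $E'$ is stable under $\partial_n$ as well, and $(*)$ gives $w\leq m+1$.
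\end{proof}

\begin{Remark}
Neither threshold can be lowered. Let $x_n$ belong to the $j$-th group. The elements of $V$ not involving $x_n$ form a space $W_0$ of dimension $m$ for which the conclusion of (a) fails, and the conclusion of (b) fails for $W_0\oplus\CC x_n$.
\end{Remark}

\section{The bound for Segre-Veronese varieties}\label{sec:bound}
Inequality (\ref{bound}) is equivalent to $(h-1)(n+1)\leq N-m-n$. Since $n\geq 1$, it implies the hypotheses of the two theorems of this section, which therefore prove Theorem \ref{main}.

\begin{thm}\label{nondef}
If $(h-1)(n+1)\leq N-m$ then $\Sec_h(X)$ has dimension $h(n+1)-1$.
\end{thm}
\begin{proof}
Choose general points $p_1,\dots,p_h$ one after the other. For $0\leq k<h$ we have
$$\dim V(p_1,\dots,p_k)\geq N+1-k(n+1)>m,$$
so by Lemma \ref{key}(a) singularity at $p_{k+1}$ imposes $n+1$ further conditions. Hence $V(p_1,\dots,p_h)$ has codimension $h(n+1)$ in $V$, and $\dim S=h(n+1)$ by (\ref{terracini}).
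\end{proof}

\begin{Remark}
The toric bound of \cite[Section 2]{LMR22} can also be obtained one point at a time. Let $V$ be spanned by the monomials of a full-dimensional lattice polytope, and let $m$ be the largest number of its lattice points on an affine hyperplane. In the lexicographic order, a subspace $W\subseteq V$ has $\dim W$ distinct leading exponents. So if $\dim W>m$ there are monic $f_0,\dots,f_n\in W$ with affinely independent leading exponents $a_0,\dots,a_n$. In the determinant with rows $(f_s,x_1\partial_1f_s,\dots,x_n\partial_nf_s)$, the coefficient of $x^{a_0+\dots+a_n}$ is the determinant with rows $(1,a_s)$. This is the simplex minor used in \cite{LMR22}, and it is not zero. Thus Lemma \ref{key}(a) holds for this $V$ and $m$, and the proof of Theorem \ref{nondef} applies with points in $(\CC^*)^n$.
\end{Remark}

\subsection{Identifiability}
Following \cite{CO12} and \cite{COV14}, we show that the tangent space of $S$ at a general point confines the decompositions of that point to a finite set.

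\begin{thm}\label{ident}
If $(h-1)(n+1)<N-m$ then $X$ is $h$-identifiable.
\end{thm}
\begin{proof}
Let $U\subseteq(\CC^n)^h$ be the set of tuples $\mathbf p$ such that $V(\mathbf p)$ has codimension $h(n+1)$ and, for each $s$, the Hessians at $p_s$ of the elements of $V(\mathbf p)$ have trivial common kernel. These are maximal rank conditions, and each holds for a general tuple: the first by the proof of Theorem \ref{nondef}, and the one at $p_s$ by Lemma \ref{key}(b) applied to the polynomials singular at the other $h-1$ points. So $U$ is open and dense. For $\mathbf p\in U$ the equations $\partial_kf=0$, with $f\in V(\mathbf p)$ and $1\leq k\leq n$, have Jacobian of rank $n$ at each $p_s$. Hence
\begin{equation}\label{isolated}
p_1,\dots,p_h\text{ are isolated points of }\Sing V(\mathbf p)\quad\text{for all }\mathbf p\in U.
\end{equation}

The tuples $(\mu_1\nu(q_1),\dots,\mu_h\nu(q_h))$ with $\mathbf q\in U$ and $\mu\in(\CC^*)^h$ form a dense open subset of $\widehat X^h$. Its complement has dimension less than $h(n+1)=\dim S$, so it does not dominate $S$ under addition. Therefore there is a dense open set $S^\circ$ of smooth points of $S$ such that every expression of $z\in S^\circ$ as a sum of $h$ vectors of $\widehat X$ has the form $z=\sigma(\mathbf q,\mu)$ with $\mathbf q\in U$. For any such expression, (\ref{terracini}) and a comparison of dimensions give
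\begin{equation}\label{tangent}
T_zS=V(\mathbf q)^\perp.
\end{equation}

Now fix a general $\mathbf p\in U$, set $L=\langle\nu(p_1),\dots,\nu(p_h)\rangle$, and let $Z$ be the finite set of isolated points of $\Sing V(\mathbf p)$. A general $z\in L$ lies in $S^\circ$. Since $Z$ is finite, $z$ lies in the span of a subset of $\nu(Z)$ only if that span contains $L$. Let $z=\sigma(\mathbf q,\mu)$ be any decomposition. Then $V(\mathbf q)=V(\mathbf p)$ by (\ref{tangent}), and so $q_1,\dots,q_h\in Z$ by (\ref{isolated}). Hence $\langle\nu(q_1),\dots,\nu(q_h)\rangle$ contains $L$, and it equals $L$ because $\dim L=h$.

The points lying on just one $(h-1)$-plane spanned by $h$ points of $X$ are thus dense in $\Sec_h(X)$. They form a constructible set, which must then contain a dense open subset.
\end{proof}

\begin{Remark}
The points of the decomposition are unique as well. This follows from the trisecant lemma, or directly as follows. Suppose that $\nu(q)=\sum_sa_s\nu(p_s)$, and choose $t$ with $a_t\neq 0$. For each variable $x_i$, the subspace $\{g\in V:x_ig\in V\}$ has dimension at least $N+1-m\geq h$ by (\ref{count}). Since $\mathbf p$ is general, it contains a $g$ with $g(p_t)=1$ and $g(p_s)=0$ for $s\neq t$. Evaluating the relation on $(x_i-x_i(q))g\in V$ gives $x_i(p_t)=x_i(q)$. Hence $q=p_t$.
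\end{Remark}

\end{document}
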